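\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\letk}{\ensuremath{LET_K}}
\newcommand{\letkp}{\ensuremath{LET_K^+}}
\newcommand{\For}{\mathit{For}}
\newcommand{\Bv}{\mathsf{Bv}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\con}{{\circ}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{On deciding the equivalence and the existence of finite non-deterministic semantics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

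\begin{document}
\maketitle

\begin{abstract}
We give algorithms for two basic questions about finite non-deterministic matrices (Nmatrices): whether two of them define the same logic, and whether a given calculus has one. Over signatures without constants, two finite Nmatrices define the same multiple-conclusion logic exactly when each simulates the other. This problem is EXPTIME-complete, and the same test decides equivalence for single-conclusion logics with a disjunction. One constant makes both problems undecidable. Next, again without constants, we show that it is decidable whether the logic of a finite analytic calculus has a finite Nmatrix, and that a smallest one can be computed. The procedure extends to a class of Hilbert calculi that contains the logics of evidence and truth \letk\ and \letkp, the logic $mbC$ and da Costa's systems $C_n$. Both algorithms rest on one lemma, which replaces a circuit by a set of formulas without short cycles.
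\end{abstract}

\section*{Introduction}

Non-deterministic matrices (Nmatrices) are truth tables whose entries are non-empty sets of values \cite{AL}. They are the usual way of giving a finite semantics to a logic that has no finite deterministic matrix, in particular to logics of formal inconsistency and to logics of evidence and truth. Whether the method works depends delicately on the axioms. Coniglio and Rodrigues \cite{CR} characterized the logic \letk\ by an Nmatrix with six values. They also showed that rules propagating the classicality operator $\con$ cut it down to a deterministic matrix, which characterizes the logic \letkp. Yet da Costa's $C_1$, which is also built on propagation axioms, has no finite Nmatrix at all, as Avron proved in \cite{Av}. Two general questions lie behind such results:
\begin{enumerate}
\item Given two finite Nmatrices, do they define the same logic?
\item Given a calculus, is its logic defined by a finite Nmatrix, and how many values are needed?
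\end{enumerate}

A necessary and sufficient criterion for the first question was asked for by Zohar, following Avron (see \cite[Sect.~1]{CFM}). The known methods use homomorphisms \cite{AZ,CMR}, which give sufficient conditions, or calculi extracted from Nmatrices whose values can be separated by formulas \cite{MC}. Caleiro, Filipe and Marcelino \cite{CFM} proved that the problem is undecidable for single-conclusion logics in general. Their theorem does not settle the case of multiple-conclusion logics, nor that of logics with a disjunction, to which most applications belong. As far as we know, both cases have remained open.

For the second question, there are algorithms that produce a finite (possibly partial) Nmatrix from axioms of a restricted shape \cite{CLSZ,CM}, and there are impossibility proofs for particular logics \cite{Av,CMR}. We know of no procedure that separates the positive cases from the negative ones.

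In this paper we answer the first question in both open cases. Without constants, equivalence amounts to mutual \emph{simulation}, and it is decidable for arbitrary finite Nmatrices. With one constant it is undecidable. We answer the second question, without constants, for every finite analytic calculus. Such a calculus has a finite semantics exactly when each way of violating one of its rules is already excluded by the tree-shaped unravellings of that violation. This condition can be tested, and a smallest Nmatrix can then be computed.\footnote{The guiding idea comes from the theory of homomorphisms of finite structures. There, a finite set of forbidden patterns defines a constraint problem with a finite template only if it can be replaced by a set of forests. See Ne\v{s}et\v{r}il and Tardif \cite{NT}, Feder and Vardi \cite{FV}, and Kun and Ne\v{s}et\v{r}il \cite{KN}. Those results concern arbitrary finite structures and do not apply directly to sets of formulas.}

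Section~\ref{sec.prelim} fixes the terminology and illustrates both questions with \letk. Section~\ref{sec.circuits} proves the combinatorial lemma on which the rest depends. Section~\ref{sec.compare} treats the first question (Theorems~\ref{thm.sim}, \ref{thm.dec} and~\ref{thm.const}), and Section~\ref{sec.exist} the second (Theorem~\ref{thm.exist}). In Section~\ref{sec.local} the results are carried over to Hilbert calculi with propagation axioms, which need not be analytic (Theorem~\ref{thm.hilbert}).

\section{Nmatrices, calculi, and two examples}\label{sec.prelim}

Let $\For$ be the set of formulas over a finite signature $\Sigma$ and a denumerable set of variables. \emph{Except in Subsection~\ref{sec.const}, $\Sigma$ has no constants}, that is, no connectives of arity $0$.

A \emph{bivaluation} is a map $\rho:\For\to\{0,1\}$. A set $\mathsf B$ of bivaluations defines a multiple-conclusion logic: $\Gamma\rhd_{\mathsf B}\Delta$ iff no $\rho\in\mathsf B$ is $1$ throughout $\Gamma$ and $0$ throughout $\Delta$. Since $\rho\in\mathsf B$ iff $\rho^{-1}(1)\rhd_{\mathsf B}\rho^{-1}(0)$ fails, we identify this logic with $\mathsf B$. The single-conclusion logic of $\mathsf B$ is given by: $\Gamma\vdash_{\mathsf B}A$ iff $\Gamma\rhd_{\mathsf B}\{A\}$.

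\begin{definition}
An \emph{Nmatrix} $\M$ consists of a non-empty set $M$ of values, a subset of designated values, and a map $c_\M:M^n\to\wp(M)\setminus\{\emptyset\}$ for each $n$-ary connective $c$. A \emph{run} of $\M$ on a set $X$ closed under subformulas is a map $v:X\to M$ such that
$$v(c(A_1,\dots,A_n))\in c_\M(v(A_1),\dots,v(A_n))\qquad\text{whenever } c(A_1,\dots,A_n)\in X.$$
Its \emph{pattern} is the map $X\to\{0,1\}$ that is $1$ exactly where $v$ is designated. A \emph{valuation} is a run on $\For$, and $\Bv(\M)$ is the set of patterns of valuations. For a family $\fM$ of Nmatrices, $\Bv(\fM)=\bigcup_{\M\in\fM}\Bv(\M)$. We write $\vdash_\M$ and $\vdash_\fM$ for the corresponding single-conclusion logics.
\end{definition}

\emph{From here on, all Nmatrices and all families of Nmatrices are finite.}

\begin{remark}\label{rem.basic}
(1) Every run extends to a valuation. The set $\Bv(\fM)$ is closed under composition with substitutions. By compactness it is also \emph{closed}: it contains each bivaluation that agrees with one of its members on every finite set. In particular, $\vdash_\fM$ is finitary.

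(2) A \emph{partial} Nmatrix \cite{BLZ} may have empty entries. Its \emph{components} are its restrictions to those non-empty sets of values on which no entry becomes empty. The image of a valuation is such a set, so a partial Nmatrix has the same bivaluations as the family of its components. Our results on families therefore cover partial Nmatrices.
\end{remark}

\begin{lemma}\label{lem.joint}
If $\Bv(\M)\subseteq\Bv(\fN)$, then $\Bv(\M)\subseteq\Bv(\N)$ for some $\N\in\fN$.
\end{lemma}
\begin{proof}
Otherwise, for each $\N\in\fN$ there is a run of $\M$ on a finite set whose pattern is not the pattern of a run of $\N$. As there are no constants, renaming variables makes these sets disjoint. The union of the runs extends to a valuation whose pattern is not in $\Bv(\fN)$.
\end{proof}

\begin{definition}
A \emph{rule} $\Gamma\rhd\Delta$ is a pair of finite sets of formulas. An assignment \emph{violates} its instance under a substitution $\sigma$ if it is $1$ on $\sigma\Gamma$ and $0$ on $\sigma\Delta$. A \emph{calculus} is a finite set $R$ of rules, and $\Bv(R)$ is the set of bivaluations that violate no instance of a rule of $R$. A family $\fM$ is \emph{sound} for $R$ if $\Bv(\fM)\subseteq\Bv(R)$, and \emph{complete} for $R$ if $\Bv(R)\subseteq\Bv(\fM)$. We say that $R$ \emph{has a finite semantics} if some family is sound and complete for it.
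\end{definition}

Soundness is decidable: it suffices to inspect the runs on the subformulas of each rule.

The bivaluations of \letk\ in \cite{CR} are those of a calculus $R_K$ over $\{\land,\lor,\to,\neg,\con\}$. Its rules express the classical truth conditions for $\land,\lor,\to$ and the following conditions:
\begin{align*}
\rho(\neg\neg A)&=\rho(A), & \rho(\neg(A\land B))&=\max(\rho(\neg A),\rho(\neg B)),\\
\rho(\neg(A\to B))&=\min(\rho(A),\rho(\neg B)), & \rho(\neg(A\lor B))&=\min(\rho(\neg A),\rho(\neg B)),
\end{align*}
and $\rho(A)\neq\rho(\neg A)$ whenever $\rho(\con A)=1$. For instance, $R_K$ contains $\neg(p\land q)\rhd\neg p,\neg q$.

\begin{remark}\label{rem.ex}
(1) The six values of the Nmatrix $\M_{\letk}$ of \cite{CR} are the possible triples $(\rho(A),\rho(\neg A),\rho(\con A))$. One can also keep only the pairs $(z_1,z_2)=(\rho(A),\rho(\neg A))$, designated when $z_1=1$. The conditions above then determine $\land,\lor,\to,\neg$. Let $\con(z_1,z_2)$ contain all four pairs if $z_1\ne z_2$, and the two undesignated pairs otherwise. This gives an Nmatrix $\M_4$ with $\Bv(\M_4)=\Bv(R_K)$. However, no homomorphism from $\M_4$ to $\M_{\letk}$ preserves and reflects designation, since in $\M_{\letk}$ no entry of $\con$ mixes designated and undesignated values.

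(2) Add to $R_K$ the propagation rule $\con p\rhd\con(p\land p)$, which holds in \letkp. The result has no finite semantics. Indeed, it has a bivaluation in which all variables are true, their negations are false, and $\con A$ is true just when $A$ is obtained from a variable by iterating $B\mapsto B\land B$. Any valuation $v$ with this pattern gives the same value to two variables $p_1\ne p_2$. Giving $p,\ \con p,\ p\land p,\ \con(p\land p)$ the values of $p_1,\ \con p_1,\ p_1\land p_2,\ \con(p_1\land p_2)$, we obtain a run that violates the new rule.
\end{remark}

Item (1) shows that a criterion for equivalence must allow some look-ahead along unary connectives. Item (2) suggests that the obstacle to a finite semantics is a subformula reached along two different paths.

\section{From circuits to formulas}\label{sec.circuits}

In a valuation, the formula $c(A,B)$ receives only one of the values that the table allows. In a circuit, several gates may have the same arguments and make different choices. We show that formulas can imitate circuits.

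\begin{definition}
A \emph{circuit} consists of a finite set of nodes and a set of \emph{gates} $x=c(x_1,\dots,x_n)$, with \emph{output} $x$ and \emph{arguments} $x_i$, such that:
\begin{enumerate}[(i)]
\item the nodes can be linearly ordered so that arguments precede outputs;
\item each node is the output of at most one gate (if of none, it is an \emph{input});
\item no two unary gates have the same connective and the same argument.
\end{enumerate}
A \emph{subcircuit} consists of some nodes and some of the gates among them. A \emph{homomorphism} is a map on nodes that takes gates to gates with the same connective. Runs on circuits, and their patterns, are defined as for formulas.

The \emph{incidence graph} of a circuit has the nodes and the gates as vertices. It joins a gate $x=c(x_1,\dots,x_n)$ by $n+1$ edges to $x,x_1,\dots,x_n$, so that a repeated argument gives a cycle of length $2$. The \emph{girth} of the circuit is the least length of a cycle in this graph. A circuit without cycles is a \emph{forest}, of infinite girth, and a connected forest is a \emph{tree}.
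\end{definition}

We regard $\For$ as an infinite circuit, and finite sets closed under subformulas as circuits. A homomorphism from such a set into $\For$ is the restriction of a substitution. In a circuit of girth greater than $4$, no two gates have the same connective and the same arguments. Naming its inputs by distinct variables, we can thus \emph{identify such a circuit with a set of formulas} closed under subformulas.

We use the following theorem of Erd\H{o}s and Hajnal \cite{EH}. For all $r\ge2$, $g$ and $q$, there is a finite $r$-uniform hypergraph whose incidence graph has girth greater than $g$, and in which every colouring of the vertices with $q$ colours has a monochromatic edge.

\begin{lemma}[Sparse covers]\label{lem.sparse}
Let $X$ be a circuit and let $g,m\ge1$. There are a circuit $Y$ of girth greater than $g$ and a homomorphism $\pi:Y\to X$ with the following property. For every $w:Y\to\{1,\dots,m\}$ there is $\bar w:X\to\{1,\dots,m\}$ such that:
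\begin{enumerate}[(a)]
\item each node $x$ of $X$ has a preimage $y$ with $w(y)=\bar w(x)$;
\item each gate $x=c(x_1,\dots,x_n)$ of $X$ is the image of a gate $y=c(y_1,\dots,y_n)$ of $Y$ with $w(y)=\bar w(x)$ and $w(y_i)=\bar w(x_i)$ for all $i$.
\end{enumerate}
In particular, let $\N$ have at most $m$ values and let $\beta:X\to\{0,1\}$. If $\beta\pi$ is the pattern of a run of $\N$ on $Y$, then $\beta$ is the pattern of a run of $\N$ on $X$.\footnote{This is a version for terms of the sparse incomparability lemma (see \cite{NR,FV}). The usual random construction does not respect conditions (ii) and (iii), so we proceed gate by gate, in the manner of Tutte's construction of triangle-free graphs of large chromatic number.}
\end{lemma}
\begin{proof}
The last assertion follows from (a) and (b), taking for $w$ the given run. We construct $Y$ by induction on the number of nodes, the empty circuit being trivial. Let $x$ be the last node of $X$, and let $X'$ result from deleting $x$ and its gate, if any. Take $Y'$ and $\pi'$ for $X'$. By (a), the fibres of $\pi'$ are non-empty.

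If $x$ is an input, add to $Y'$ one input $y$ above $x$, and put $\bar w(x)=w(y)$.

If $x=c(x_1)$, add a gate $y=c(y_1)$ above it for each $y_1$ above $x_1$. None of these gates was present, by (iii) for $X$, and no cycle is created. Given $w$, obtain $\bar w$ on $X'$ by induction. Choose $y_1$ above $x_1$ with $w(y_1)=\bar w(x_1)$, and let $\bar w(x)$ be the colour of the output of $c(y_1)$.

Suppose that $x=c(x_1,\dots,x_n)$ with $n\ge2$. Let $Z$ be the set of tuples $z=(z_1,\dots,z_n)$ with $\pi'(z_i)=x_i$. Take a hypergraph $H$ as above, with $r=n|Z|$ and $q=m^{|Y'|}$. Form the disjoint union of copies $Y'_s$ of $Y'$, one for each vertex $s$ of $H$. List the vertices of each edge $e$ without repetition as $s(e,z,i)$, where $z\in Z$ and $1\le i\le n$. For each $e$ and $z$ add a new node $y_{e,z}$ above $x$. It is the output of a $c$-gate whose $i$th argument is the copy of $z_i$ in $Y'_{s(e,z,i)}$. This defines $Y$ and $\pi$.

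Given $w$, colour each vertex $s$ by the restriction of $w$ to $Y'_s$. Some edge $e$ is monochromatic, say with colour $w':Y'\to\{1,\dots,m\}$. Obtain $\bar w$ on $X'$ from $w'$ by induction. By (a) there is $z\in Z$ with $w'(z_i)=\bar w(x_i)$ for all $i$. Putting $\bar w(x)=w(y_{e,z})$ gives (a) and (b).

It remains to bound the girth. A cycle inside one copy has length greater than $g$. Any other cycle passes through new gates $\gamma_1,\dots,\gamma_l$, in this cyclic order, and stays in one copy $Y'_{s_j}$ between $\gamma_j$ and $\gamma_{j+1}$. The arguments of a new gate lie in distinct copies, so $s_{j-1}\ne s_j$, and $l\ge2$. Let $e_j$ be the edge from which $\gamma_j$ arises. Distinct gates arising from one edge use disjoint sets of copies, so $e_j\ne e_{j+1}$. Thus $e_1s_1\dots e_ls_l$ is a closed walk without backtracking in the incidence graph of $H$. Hence $2l>g$, and our cycle has length at least $2l$.
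\end{proof}

\section{Comparing Nmatrices}\label{sec.compare}

\subsection{Simulations}

Let $U$ be the set of unary connectives, and let $U^*$ be the set of formulas built from the variable $p$ by means of them, including $p$ itself. A \emph{cone} of $\M$ is a run $t$ of $\M$ on $U^*$, and its \emph{root} is $t(p)$.

\begin{definition}
Let $S\subseteq M\times N$ be a set of pairs whose components are both designated or both undesignated. A cone $t'$ of $\N$ \emph{matches} a cone $t$ of $\M$ if $(t(u),t'(u))\in S$ for all $u\in U^*$. We call $S$ a \emph{simulation} from $\M$ to $\N$ if:
\begin{enumerate}[(S1)]
\item every cone of $\M$ is matched by a cone of $\N$;
\item whenever $c$ has arity $n\ge2$ and $(a_1,a_1'),\dots,(a_n,a_n')\in S$, every cone of $\M$ with root in $c_\M(a_1,\dots,a_n)$ is matched by a cone of $\N$ with root in $c_\N(a'_1,\dots,a'_n)$.
\end{enumerate}
\end{definition}

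If $U$ is empty, cones are just values, and this is the notion familiar from automata theory. In Remark~\ref{rem.ex}(1), relating each pair to the triples that extend it gives a simulation from $\M_4$ to $\M_{\letk}$: the missing coordinate at $u$ is read off from $t(\con u)$.

\begin{theorem}[Criterion for inclusion]\label{thm.sim}
$\Bv(\M)\subseteq\Bv(\N)$ iff there is a simulation from $\M$ to $\N$.
\end{theorem}
\begin{proof}
\emph{`If' part.} Let $v$ be a valuation of $\M$. Every formula is uniquely of the form $u(A)$, where $u\in U^*$ and $A$ is a variable or has a main connective of arity at least $2$. By induction on the depth of $A$, we define $v'$ on all the formulas $u(A)$ at once, keeping $(v,v')$ inside the simulation. To do so, match the cone $u\mapsto v(u(A))$ by (S1) if $A$ is a variable, and by (S2) otherwise. Then $v'$ is a valuation of $\N$ with the same pattern as $v$.

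\emph{`Only if' part.} Fix $d$, and let $U^d$ consist of the members of $U^*$ of depth at most $d$. Define \emph{$d$-cones} and \emph{$d$-simulations} by using $U^d$ in place of $U^*$. We build circuits $X_0\subseteq X_1\subseteq\cdots$, together with a run $r$ of $\M$ on them. To \emph{attach} a $d$-cone $t$ to a new node $x$ means to add nodes $u(x)$ for $u\in U^d\setminus\{p\}$, with the evident unary gates, and to put $r(u(x))=t(u)$ for all $u\in U^d$.

The circuit $X_0$ has one input for each $d$-cone of $\M$, with that cone attached. To obtain $X_{j+1}$, consider each $c$ of arity $n\ge2$, each tuple $x_1,\dots,x_n$ of nodes of $X_j$, and each $d$-cone $t$ with root in $c_\M(r(x_1),\dots,r(x_n))$. For each such choice add a new gate $x=c(x_1,\dots,x_n)$, and attach $t$ to $x$.

Let $J=|M|\,|N|$, and apply Lemma~\ref{lem.sparse} to $X_J$ with $g=4$ and $m=|N|$. Then $Y$ is a set of formulas, and $r\pi$ is a run of $\M$ on it. As $\Bv(\M)\subseteq\Bv(\N)$, some run of $\N$ on $Y$ has the same pattern. By the lemma, some run $r'$ of $\N$ on $X_J$ has the same pattern as $r$. Put
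$$S_j=\{(r(x),r'(x)) : x\in X_j\}.$$
We have $\emptyset\ne S_0\subseteq\dots\subseteq S_J\subseteq M\times N$, so $S_j=S_{j+1}$ for some $j<J$. This $S_j$ is a $d$-simulation. Indeed, (S1) is witnessed by the values of $r'$ on $X_0$, and (S2) by its values on $X_{j+1}$.

Since $M\times N$ is finite, one set $S$ is a $d$-simulation for infinitely many $d$. Given a cone of $\M$ as in (S1) or (S2), arbitrarily deep truncations of it can be matched as required. By K\"onig's lemma, so can the cone itself.
\end{proof}

\subsection{Equivalence is decidable}

\begin{theorem}[Multiple-conclusion equivalence]\label{thm.dec}
Given a finite signature without constants and families $\fM$ and $\fN$, it is decidable whether $\Bv(\fM)\subseteq\Bv(\fN)$, and whether $\Bv(\fM)=\Bv(\fN)$. Both problems are EXPTIME-complete, already for single Nmatrices.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem.joint} and Theorem~\ref{thm.sim}, the upper bound follows if we can test in exponential time whether a given $S\subseteq M\times N$ is a simulation. There are only exponentially many such sets. Write $S[a]=\{a':(a,a')\in S\}$. Let $F$ be the least subset of $M\times\wp(N)$ that contains all pairs $(a,S[a])$ and is closed under the following step: if $(a_c,Z_c)\in F$ and $a_c\in c_\M(a)$ for each $c\in U$, then
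$$\big(a,\ \{a'\in S[a] : c_\N(a')\cap Z_c\ne\emptyset\text{ for all }c\in U\}\big)\in F.$$
The set $F$ can be computed in exponential time. Consider the runs $t$ of $\M$ on non-empty finite subsets of $U^*$, closed under subformulas, in which each formula has all or none of its immediate successors. By induction, $F$ consists of the pairs $(t(p),Z)$, where $Z$ is the set of roots of the runs of $\N$ that match $t$. Each such $t$ extends to a cone, and all $d$-cones are of this kind. By K\"onig's lemma, $S$ satisfies (S1) and (S2) iff the following holds for every $(a,Z)\in F$: the set $Z$ is non-empty, and it meets $c_\N(a_1',\dots,a_n')$ whenever $n\ge2$, $a\in c_\M(a_1,\dots,a_n)$ and all $(a_i,a_i')\in S$.

For hardness we use the universality problem for top-down non-deterministic automata on finite trees with letters of rank $0$ or $2$, which is EXPTIME-hard \cite{Se}. We may assume that there is an initial state and that each state has a transition. Let $a_1,\dots,a_l$ be the letters, and take unary connectives $s,f_0,f_1,d_1,\dots,d_{l-1}$. A bivaluation $\rho$ gives each formula $A$ the letter $a_i$, where $i$ is least with $\rho(d_iA)=1$, or the letter $a_l$ if there is no such $i$. It thereby assigns to $A$ a finite or infinite tree, in which a node $B$ with a letter of rank $2$ has children $f_0B$ and $f_1B$.

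The values of $\N$ are the pairs $(\varepsilon,\tau)$, where $\varepsilon\in\{0,1\}$ gives the designation and $\tau$ is a transition or $*$. The connective $s$ returns any pair whose transition starts in an initial state. On a transition $\tau$ of rank $2$, the connective $f_i$ returns any pair whose transition starts in the $i$th child state of $\tau$. On a transition with letter $a_j$, the connective $d_i$ returns only $(0,*)$ if $i<j$, and only $(1,*)$ if $i=j$. All other entries are $\{(0,*),(1,*)\}$. Then $\rho\in\Bv(\N)$ iff the automaton has a run on the tree of every formula $sA$. If it has runs on all finite trees, then by K\"onig's lemma it has runs on all infinite trees. Hence it is universal iff $\Bv(\N)$ contains every bivaluation, that is, iff $\N$ is equivalent to the two-valued Nmatrix with all entries $\{0,1\}$.
\end{proof}

\subsection{Logics with a disjunction}

A connective $\lor$ is a \emph{disjunction} for $\vdash$ if, for all $\Gamma,A,B,C$, we have $\Gamma,A\lor B\vdash C$ iff $\Gamma,A\vdash C$ and $\Gamma,B\vdash C$. A theory $T$ is \emph{prime} if $A\lor B\in T$ implies $A\in T$ or $B\in T$. Let $P(\vdash)$ be the set of characteristic functions of the prime theories other than $\For$. If $\vdash$ is finitary and $\Gamma\nvdash C$, then $\Gamma$ extends to a theory that is maximal among those omitting $C$, and such a theory is prime. So a finitary logic with a disjunction is determined by $P(\vdash)$.

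Let $\one$ be the bivaluation with constant value $1$. Given $\fM$, delete from the tables of $\lor$ all outputs that disagree with its classical truth condition, and let $\fM^\lor$ be the family of all the resulting components. Thus $\Bv(\fM^\lor)$ consists of the members of $\Bv(\fM)$ that are classical on $\lor$.

\begin{lemma}\label{lem.prime}
If $\lor$ is a disjunction for $\vdash_\fM$, then $P(\vdash_\fM)=\Bv(\fM^\lor)\setminus\{\one\}$.
\end{lemma}
\begin{proof}
The inclusion from right to left is clear. Let $T\ne\For$ be a prime theory. Take finite sets $\Gamma\subseteq T$ and $\Delta\ne\emptyset$ with $\Delta\cap T=\emptyset$. Then $\Gamma\nvdash_\fM\bigvee\Delta$. Extend $\Gamma$ to a theory $T'$ maximal among those omitting $\bigvee\Delta$. Some $\rho\in\Bv(\fM)$ is $1$ on $T'$ and $0$ on $\bigvee\Delta$, and $\rho^{-1}(1)=T'$ by maximality. As $T'$ is prime, $\rho\in\Bv(\fM^\lor)$, and $\rho$ is $1$ on $\Gamma$ and $0$ on $\Delta$. Since $\Bv(\fM^\lor)$ is closed, it contains the characteristic function of $T$.
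\end{proof}

\begin{corollary}[Single-conclusion equivalence]\label{cor.single}
For families $\fM$ and $\fN$ whose logics have the disjunction $\lor$, it is decidable in exponential time whether ${\vdash_\fM}={\vdash_\fN}$.
\end{corollary}
\begin{proof}
The logics coincide iff $\Bv(\fM^\lor)\cup\{\one\}=\Bv(\fN^\lor)\cup\{\one\}$. The set $\{\one\}$ is defined by the Nmatrix with a single, designated value. Now apply the test of Theorem~\ref{thm.dec} to the exponentially many pairs of components.
\end{proof}

\subsection{Adding a constant}\label{sec.const}

Lemma~\ref{lem.sparse} makes many copies of each input. A constant cannot be copied, and this changes the answer.

\begin{theorem}[Undecidability with one constant]\label{thm.const}
For signatures with one constant, it is undecidable whether two Nmatrices define the same multiple-conclusion logic. It is also undecidable whether they define the same single-conclusion logic, even if both interpret $\lor$ classically.
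\end{theorem}
\begin{proof}
It is undecidable whether a finite set $T$ of Wang tiles can tile some rectangle with all outer edges white; such a tiling can encode a halting computation (see \cite{GR}). Copies of such a rectangle fill a square, so we may ask for a square.

Take a constant $e$, a unary connective $f$, and a binary connective $c_t$ for each $t\in T$. Write $e_i=f^i(e)$. Given $\rho$, let $n$ be least with $\rho(e_n)=1$, if there is such a number. Say that $t$ \emph{is at} $(i,j)$ if $\rho(c_t(e_i,e_j))=1$. A \emph{defect} is a pair $i,j\le n$ of one of the following finitely many \emph{kinds}:
\begin{itemize}
\item \emph{empty}: no tile is at $(i,j)$;
\item \emph{horizontal}, one kind for each pair $t,t'$ that does not fit horizontally: $i<n$, $t$ is at $(i,j)$, and $t'$ is at $(i+1,j)$; \emph{vertical} kinds are analogous;
\item \emph{left} (resp.\ \emph{right}), one kind for each $t$ whose left (resp.\ right) edge is not white: $t$ is at $(i,j)$, and $i=0$ (resp.\ $i=n$); \emph{bottom} and \emph{top} kinds are analogous.
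\end{itemize}
Call $\rho$ \emph{correct} if $n$ exists and there is no defect. A correct bivaluation exists iff $T$ tiles a square as required. We construct $\N$ such that $\Bv(\N)$ is the set of incorrect bivaluations.

The values are $(\varepsilon,*)$ and certain tuples $(\varepsilon,\kappa,\alpha,\beta)$, designated when $\varepsilon=1$. Here $\varepsilon\in\{0,1\}$, $\kappa$ is a kind, and $\alpha,\beta\in\{0,1,2,3\}$. In the value of $e_l$, the counter $\alpha$ is meant to be $0,1,2$ or $3$ according as $l<i$, $l=i$, $l=i+1$ or $l>i+1$. The counter $\beta$ does the same for $j$. We admit only the tuples that satisfy these conditions:
\begin{enumerate}[(a)]
\item if $\varepsilon=1$, then $\alpha,\beta\ge1$, and moreover $\alpha\ge2$ for horizontal kinds and $\beta\ge2$ for vertical kinds;
\item for left kinds, $\alpha\ne0$; for right kinds, $\alpha=1$ implies $\varepsilon=1$; and likewise with $\beta$ for bottom and top kinds.
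\end{enumerate}
The constant $e$ may take any admitted tuple with $\alpha,\beta\le1$. The connective $f$ sends $(\varepsilon,*)$ to $\{(0,*),(1,*)\}$. It sends a tuple to the set of admitted tuples of the same kind in which each counter has made one of the steps $0\to0$, $0\to1$, $1\to2$, $2\to3$, $3\to3$. This set is non-empty: choose $\varepsilon=0$ and avoid the step $0\to1$.

Finally, $c_t(x,y)=\{(0,*),(1,*)\}$, with one exception. Suppose that $x$ and $y$ are tuples of the same kind $\kappa$. Let $\alpha$ be the first counter of $x$, and $\beta$ the second counter of $y$. Read the pairs $(\alpha,\beta)=(1,1),(2,1),(1,2)$ as the cells $(i,j),(i+1,j),(i,j+1)$. If $\kappa$ requires that $t$ be at that cell, the only output is $(1,*)$. If it requires that $t$ not be there, the only output is $(0,*)$.

Suppose that $\rho$ is the pattern of a valuation and that $n$ exists. The kind is constant along $e_0,e_1,\dots$. By (a), applied at $e_n$, the two counters take the value $1$ at unique positions $i,j\le n$, with $i<n$ for horizontal kinds and $j<n$ for vertical ones. By (b), $(i,j)$ lies on the appropriate border for the border kinds. The tables of the $c_t$ now show that $(i,j)$ is a defect.

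Conversely, if $\rho$ has a defect, give each $e_l$ its intended tuple, with $\varepsilon=\rho(e_l)$. If $n$ does not exist, give each $e_l$ the value $(0,\text{empty},0,0)$. In either case give every other formula $A$ the value $(\rho(A),*)$. This is a valuation with pattern $\rho$.

Thus $\N$ is equivalent to the two-valued Nmatrix with all entries $\{0,1\}$ iff no square can be tiled. For the second assertion, add a classical $\lor$ to both Nmatrices, with outputs of the form $(\varepsilon,*)$ in $\N$. If there is a correct bivaluation, then there is one that is classical on $\lor$ and different from $\one$. The assertion follows by Lemma~\ref{lem.prime}, whose proof allows constants.
\end{proof}

\section{Finite semantics for analytic calculi}\label{sec.exist}

We return to signatures without constants. Let $\Theta$ be a finite set of formulas in the single variable $p$, with $p\in\Theta$. For a set $X$ of formulas, put $\Theta(X)=\{u(A):u\in\Theta,\ A\in X\}$.

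\begin{definition}
A calculus $R$ is \emph{$\Theta$-analytic} if the following holds for every finite set $X$ closed under subformulas. Whenever $\beta:\Theta(X)\to\{0,1\}$ violates no instance of a rule of $R$ lying within $\Theta(X)$, the restriction of $\beta$ to $X$ extends to a member of $\Bv(R)$.
\end{definition}

This is the semantic form of the generalized subformula property of \cite{MC}, which asks that a valid $\Gamma\rhd\Delta$ have a derivation within $\Theta(X)$, where $X$ is the set of its subformulas. Analytic pure sequent calculi \cite{LZ} give examples, once their rules are written as clauses. For a $\Theta$-analytic $R$, it is decidable whether a finite partial assignment extends to a member of $\Bv(R)$.

A \emph{label} is a map $\Theta\to\{0,1\}$, and a \emph{labelled circuit} $(X,\lambda)$ has a label $\lambda(x)$ at each node. A bivaluation $\rho$ labels $\For$ by $\lambda_\rho(A)(u)=\rho(u(A))$. It \emph{realizes} $(X,\lambda)$ if there is a homomorphism $h:X\to\For$ with $\lambda_\rho h=\lambda$.

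\subsection{Unravellings}

\begin{lemma}\label{lem.local}
From a $\Theta$-analytic calculus $R$ one can compute $k\geq 1$ with the following property. Let $(Y,\lambda)$ be a labelled finite set of formulas, closed under subformulas. If some $\rho\in\Bv(R)$ realizes all its subcircuits with at most $k$ nodes, then $y\mapsto\lambda(y)(p)$ extends to a member of $\Bv(R)$.
\end{lemma}
\begin{proof}
Consider the following finitely many systems of syntactic equations, in which the $z$'s are distinct new variables:
\begin{enumerate}[(i)]
\item the single equation $u(z)=u'(z')$, for $u,u'\in\Theta$;
\item the system $\{A=u_A(z_A):A\in\Gamma\cup\Delta\}$, for a rule $\Gamma\rhd\Delta$ of $R$ and a choice of $u_A\in\Theta$.
\end{enumerate}
For each solvable system take a most general unifier $\mu$, and let $T$ be the set of subformulas of the formulas $\mu(z)$. Choose $k\ge1$ at least as large as all these sets $T$.

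Let $Y,\lambda,\rho$ be as in the statement. We claim that, if a system has a solution $\sigma$ with all $\sigma(z)\in Y$, then it has a solution $\sigma'$ with $\lambda_\rho(\sigma'(z))=\lambda(\sigma(z))$ for all $z$. Write $\sigma=\tau\mu$. Then $\tau$ maps $T$ onto a subcircuit of $Y$ with at most $k$ nodes, which $\rho$ realizes by some $h$. The homomorphism $h\tau:T\to\For$ is the restriction of a substitution $\tau'$, and $\sigma'=\tau'\mu$ is as claimed.

Define $\beta$ on $\Theta(Y)$ by $\beta(u(y))=\lambda(y)(u)$. The claim for the systems (i) shows that $\beta$ is well defined. The claim for the systems (ii) shows that, if $\beta$ violated an instance of a rule within $\Theta(Y)$, then $\rho$ would violate an instance of that rule. Analyticity finishes the proof.
\end{proof}

Fix such a $k$. Call a tree \emph{small} if it has at most $k$ nodes.

\begin{definition}
The \emph{unravelling} of a labelled circuit $(X,\lambda)$ is the disjoint union of all small labelled trees, one from each isomorphism class, that have a label-preserving homomorphism to $(X,\lambda)$. A \emph{violation} of a rule $\Gamma\rhd\Delta$ is a labelling $(X,\lambda)$ of its set of subformulas with $\lambda(A)(p)=1$ for $A\in\Gamma$ and $\lambda(A)(p)=0$ for $A\in\Delta$.
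\end{definition}

The next proposition says that a finite semantics cannot distinguish a labelled set of formulas from its unravelling.

\begin{proposition}\label{prop.lower}
Let $R$ be $\Theta$-analytic, and let $\fN$ be complete for $R$. Let $(X,\lambda)$ be a labelled finite set of formulas, closed under subformulas, whose unravelling is realized by some $\rho\in\Bv(R)$. Then $x\mapsto\lambda(x)(p)$ extends to a member of $\Bv(\fN)$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem.sparse} to $X$, with $g=2k+4$ and with $m$ bounding the sizes of the members of $\fN$. Label $Y$ by $\lambda\pi$. A subcircuit of $Y$ with at most $k$ nodes is a forest. Each of its trees maps to $(X,\lambda)$ by $\pi$, and so occurs in the unravelling. Hence $\rho$ realizes the subcircuit. By Lemma~\ref{lem.local} and completeness, $y\mapsto\lambda(\pi y)(p)$ is the pattern of a run of some $\N\in\fN$ on $Y$. By Lemma~\ref{lem.sparse}, $x\mapsto\lambda(x)(p)$ is the pattern of a run of $\N$ on $X$.
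\end{proof}

Conversely, there are Nmatrices that keep track of all small trees. Let $K=2^N$, where $N$ is the number of isomorphism classes of small labelled trees with a distinguished node.

\begin{proposition}\label{prop.upper}
For each bivaluation $\rho$ there is an Nmatrix $\M_\rho$, with at most $K$ values, such that $\rho\in\Bv(\M_\rho)$ and the following holds. For every run $r$ of $\M_\rho$ on a circuit $X$, there is a labelling $\lambda$ of $X$ such that $x\mapsto\lambda(x)(p)$ is the pattern of $r$, and $\rho$ realizes the unravelling of $(X,\lambda)$.
\end{proposition}
\begin{proof}
Let $\tp(A)$ be the set of isomorphism classes of pairs $(T,t)$, where $T$ is a small labelled tree that $\rho$ realizes by a homomorphism sending the node $t$ to $A$. The one-node tree in $\tp(A)$ records $\lambda_\rho(A)$, which we call the label of $\tp(A)$. The values of $\M_\rho$ are the sets $\tp(A)$, designated when $\rho(A)=1$. Put
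$$c_{\M_\rho}(a_1,\dots,a_n)=\{\tp(c(A_1,\dots,A_n)) : \tp(A_i)=a_i\text{ for all }i\}.$$
These entries are non-empty, and $\tp$ is a valuation with pattern $\rho$.

Given $r$, let $\lambda(x)$ be the label of $r(x)$. Let $h$ be a label-preserving homomorphism from a small tree $T$ to $(X,\lambda)$. It suffices to show that $(T,t)\in r(h(t))$ for every node $t$, since every member of a value is realized by $\rho$. We argue by induction on the number of gates of $T$. The case of no gates is immediate.

If $t$ is incident with at least two gates, split $T$ into two trees with fewer gates that share only $t$. Both belong to $r(h(t))$, which is $\tp(A)$ for some $A$. Their realizations at $A$ combine into one of $T$.

Otherwise $t$ is incident with exactly one gate $t_0=c(t_1,\dots,t_n)$, say $t=t_j$. Removing this gate leaves disjoint trees $T_i\ni t_i$ for $0\le i\le n$, and $(T_i,t_i)\in r(h(t_i))$ by induction. As $r$ is a run, there are formulas with $A_0=c(A_1,\dots,A_n)$ and $\tp(A_i)=r(h(t_i))$ for all $i$. The realizations of the $T_i$ at the $A_i$ combine into one of $T$. Hence $(T,t)\in\tp(A_j)=r(h(t))$.
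\end{proof}

\subsection{Existence is decidable}

\begin{theorem}[Existence of a finite semantics]\label{thm.exist}
For a $\Theta$-analytic calculus $R$ the following are equivalent:
\begin{enumerate}[(a)]
\item $R$ has a finite semantics;
\item no member of $\Bv(R)$ realizes the unravelling of a violation of a rule of $R$;
\item the family $\fM_K$ of all sound Nmatrices with at most $K$ values, taken up to isomorphism, is complete for $R$.
\end{enumerate}
Given $R$ and $\Theta$, one can decide whether these conditions hold. One can also decide whether a given family is sound and complete for $R$, and whether some single Nmatrix is. In the latter case one can compute such an Nmatrix with the least possible number of values.
\end{theorem}
\begin{proof}
(a) $\Rightarrow$ (b). If (b) fails, then by Proposition~\ref{prop.lower} every complete family has a bivaluation that violates a rule of $R$.

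(b) $\Rightarrow$ (c). It suffices to show that $\M_\rho$ is sound for each $\rho\in\Bv(R)$. Suppose that the pattern of a valuation $v$ of $\M_\rho$ violates the instance of a rule under $\sigma$. Then $v\sigma$ is a run on the subformulas of the rule. Proposition~\ref{prop.upper} turns it into a violation whose unravelling $\rho$ realizes, contrary to (b).

(c) $\Rightarrow$ (a) is trivial.

There are finitely many violations, and their unravellings can be computed. An unravelling $(W,\lambda)$ is a forest, hence a set of formulas. Let $r_W$ be the rule
$$\{u(x) : x\in W,\ \lambda(x)(u)=1\}\ \rhd\ \{u(x) : x\in W,\ \lambda(x)(u)=0\}.$$
A bivaluation realizes $(W,\lambda)$ iff it violates an instance of $r_W$. Since $\Bv(R)$ is closed under substitutions, (b) says that each $r_W$ is valid in $\Bv(R)$. This is decidable by analyticity.

If (b) fails, no family is sound and complete. If it holds, compute $\fM_K$. A family $\fN$ is then sound and complete iff $\Bv(\fN)=\Bv(\fM_K)$, which is decidable by Theorem~\ref{thm.dec}. If a single Nmatrix is sound and complete, then so is a member of $\fM_K$, by Lemma~\ref{lem.joint}. Test the members of $\fM_K$ in order of size. The first one found is as small as possible, because every smaller sound Nmatrix also occurs in $\fM_K$.
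\end{proof}

When $\Theta\subseteq U^*$, and in particular for calculi with the ordinary subformula property, the criterion has a purely syntactic form. Call a rule \emph{acyclic} if its set of subformulas is a forest.

\begin{corollary}\label{cor.acyclic}
Every calculus consisting of acyclic rules has a finite semantics. Conversely, if $R$ is $\Theta$-analytic with $\Theta\subseteq U^*$ and has a finite semantics, then $\Bv(R)=\Bv(R')$ for a calculus $R'$ consisting of acyclic rules.
\end{corollary}
\begin{proof}
For the first assertion take $\Theta=\{p\}$, and let $k\ge1$ bound the number of subformulas of each rule. All the trees of a violation then occur in its unravelling, so (b) holds. The proof of (b) $\Rightarrow$ (c) did not use analyticity.

For the converse let $R'$ consist of the rules $r_W$. They are acyclic, since adding unary gates to a forest creates no cycle, and they are valid by (b). If $\rho$ violates the instance of a rule of $R$ under $\sigma$, then $\lambda_\rho\sigma$ defines a violation. Its unravelling $W$ is realized by $\rho$, so $\rho$ violates an instance of $r_W$.
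\end{proof}

The bivaluation clauses for \letk\ and \letkp\ in \cite{CR} are acyclic rules. The rule of Remark~\ref{rem.ex}(2) is not acyclic, and neither is a rule containing da Costa's formula $\neg(p\land\neg p)$.

\section{Adding propagation rules: local calculi}\label{sec.local}

Logics of formal inconsistency and logics of evidence and truth are usually given by axioms, with no analytic calculus at hand. To apply Theorem~\ref{thm.exist} we need to produce one. In this section $u,w,g$ range over formulas in the single variable $p$, and $u\cdot w$ denotes $u(w)$.

\begin{definition}
A rule is \emph{local} if there is a formula $c(p_1,\dots,p_n)$ with distinct variables, its \emph{guard}, such that every formula of the rule has the form $u(p_i)$ or $u(c(p_1,\dots,p_n))$. The guard need not occur in the rule. A calculus is local if all its rules are.
\end{definition}

With $u$ restricted to $U^*$, this is the shape of the axioms treated in \cite{CLSZ,CM}. We allow any $u$, such as $\neg(p\land\neg p)$, and then a finite semantics may or may not exist.\footnote{Local rules are close to the flat and one-variable clauses of first-order logic, whose satisfiability problem is decidable; see Seidl and Verma \cite{SV}, where the factorization in Lemma~\ref{lem.factor} is also used. For the systems $C_n$, analytic calculi were obtained in \cite{AKZ}.}

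\subsection{Making a local calculus analytic}

Call $g\ne p$ \emph{irreducible} if it is not a product of two formulas different from $p$. As there are no constants, the depth of $u(A)$ is the sum of the depths of $u$ and $A$.

\begin{lemma}\label{lem.factor}
If $u(A)=u'(A')$ and $A$ is at least as deep as $A'$, then $A=w(A')$ and $u'=u\cdot w$ for some $w$. Consequently, a formula has at most one representation $g(C)$ with $g$ irreducible, and each $u$ is uniquely a product of irreducible formulas.
\end{lemma}
\begin{proof}
The map $w\mapsto w(A')$ is injective, by induction on $w$, comparing depths when $w=p$. Now use induction on $u$. If $u=p$, take $w=u'$. If $u=c(u_1,\dots,u_n)$, then $u'\ne p$ by comparison of depths, so $u'=c(u'_1,\dots,u'_n)$. The induction hypothesis gives $w_i$ with $A=w_i(A')$ and $u_i'=u_i\cdot w_i$, and the $w_i$ coincide by injectivity. If $u$ and $u'$ are irreducible, then $w=p$, whence $u=u'$ and $A=A'$. Unique factorization follows by induction on depth.
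\end{proof}

\begin{proposition}\label{prop.complete}
From a local calculus $R$ one can compute $\Theta$ and a $\Theta$-analytic calculus $R^+$ with $\Bv(R^+)=\Bv(R)$.
\end{proposition}
\begin{proof}
Fix a guard for each rule, and a representation $u(p_i)$ or $u(c(p_1,\dots,p_n))$ for each of its formulas. Let $m\ge1$ bound the depths of these $u$. Let $G$ be the set of irreducible formulas of depth at most $m$, and let $\Theta$ be the set of products of at most $2m$ members of $G$. Then $u\cdot w\in\Theta$ whenever $u$ and $w$ have depth at most $m$. Call a non-empty set $S$ of labels \emph{viable} if:
\begin{enumerate}[(V1)]
\item no $s\in S$ violates an instance of a rule of $R$ lying within $\Theta$;
\item for $s\in S$ and $g\in G$, some $s'\in S$ satisfies $s'(u)=s(u\cdot g)$ whenever $u,\,u\cdot g\in\Theta$;
\item for each $n$-ary $c$ and $s_1,\dots,s_n\in S$, there is $s\in S$ such that no rule with guard $c(p_1,\dots,p_n)$ is violated when $u(p_i)$ receives $s_i(u)$ and $u(c(p_1,\dots,p_n))$ receives $s(u)$.
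\end{enumerate}
Viability is decidable, and the set of all labels $\lambda_\rho(A)$ of a given $\rho\in\Bv(R)$ is viable. For each set $\Lambda$ of labels contained in no viable set, take distinct variables $q_s$ for $s\in\Lambda$, and add to $R$ the rule
$$\{u(q_s) : s\in\Lambda,\ s(u)=1\}\ \rhd\ \{u(q_s) : s\in\Lambda,\ s(u)=0\}.$$
This defines $R^+$, and $\Bv(R^+)=\Bv(R)$.

Let $X$ be finite and closed under subformulas, and let $\beta$ on $\Theta(X)$ violate no instance of a rule of $R^+$ within $\Theta(X)$. The labels $u\mapsto\beta(u(A))$ of the formulas $A\in X$ then lie in one viable set $S$. We add the remaining formulas one at a time, subformulas first, keeping all labels in $S$. Suppose that $\beta$ is defined on $\Theta(X')$, and let $A\notin X'$ be the next formula.

We first determine where $\Theta(\{A\})$ meets $\Theta(X')$. Let $u(A)=u'(B)$, with $u,u'\in\Theta$ and $B\in X'$. Since $A$ is not a subformula of $B$, Lemma~\ref{lem.factor} gives $A=w(B)$ and $u'=u\cdot w$ with $w\ne p$. Write $w=g\cdot w'$ with $g$ irreducible. By unique factorization, $g\in G$ and $u\cdot g\in\Theta$. Moreover $A=g(C)$, where $C=w'(B)\in X'$. The pair $g,C$ depends only on $A$.

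So there are two cases. If $A=g(C)$ with $g\in G$, apply (V2) to the label of $C$, and give $A$ the label $s'$. By the previous paragraph, this agrees with the values already assigned. Otherwise $\Theta(\{A\})$ is disjoint from $\Theta(X')$. Then give $A$ any label in $S$ if it is a variable. If it is compound, give it the label obtained by (V3) from the labels of its immediate subformulas.

In the limit $\beta$ is a bivaluation. An instance of a rule of $R$ is determined by the instance $A=c(A_1,\dots,A_n)$ of its guard. If $A\in X$, the instance lies within $\Theta(X)$, so it is not violated. If $A=g(C)$ with $g=c(g_1,\dots,g_n)\in G$, consider the instance given by $p_i\mapsto g_i$. It lies within $\Theta$, and ours is its image under $p\mapsto C$. So ours is not violated, by (V1) for the label of $C$. In the remaining case the label of $A$ was chosen by (V3). Hence $\beta\in\Bv(R)=\Bv(R^+)$.
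\end{proof}

\subsection{Hilbert calculi}

Suppose that $\Sigma$ contains $\land,\lor,\to$. An axiom schema is \emph{local} if it is built by these three connectives from formulas $u(p_i)$ and $u(c(p_1,\dots,p_n))$, for a single guard. We consider the logics $\mathbf L$ obtained from positive classical logic, with modus ponens as the only rule, by adding finitely many local axioms. We assume given a formula $\bot(p)$ with $\vdash_{\mathbf L}\bot(p)\to q$. The logics $mbC$, \letk\ and \letkp\ are of this kind, with $\bot(p)=\con p\land p\land\neg p$. So are the systems $C_n$, with da Costa's formula $p^{(n)}$ in place of $\con p$.

\begin{theorem}[Finite Nmatrices for local axioms]\label{thm.hilbert}
There is an algorithm which, given such a logic $\mathbf L$, decides whether ${\vdash_{\mathbf L}}={\vdash_\M}$ for some finite Nmatrix $\M$ and, if so, computes one with the least possible number of values. It also decides whether ${\vdash_{\mathbf L}}={\vdash_\fM}$ for some finite family $\fM$.
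\end{theorem}
\begin{proof}
Let $R$ consist of the classical rules for $\land,\lor,\to$, the clauses of conjunctive normal forms of the added axioms, and the rule $\bot(p)\rhd\emptyset$. This is a local calculus. A prime theory other than $\For$ is classical on $\land,\lor,\to$, because $A\lor(A\to B)$ is a theorem, and it contains no instance of $\bot(p)$. It follows that $P(\vdash_{\mathbf L})=\Bv(R)$. Call this set $P$. By Proposition~\ref{prop.complete} we can test whether $P$ is empty, in which case $\mathbf L$ is trivial and one value suffices. Assume that $P\ne\emptyset$.

Any family that is sound and complete for $R$ defines $\vdash_{\mathbf L}$. Conversely, let ${\vdash_{\mathbf L}}={\vdash_\fN}$. By Lemma~\ref{lem.prime}, $P=\Bv(\fN^\lor)\setminus\{\one\}$. Discard the members of $\fN^\lor$ with no undesignated value, and let $\fN'$ be the remaining family. If a member of $\fN'$ had the bivaluation $\one$, it would have a valuation designating $\bot(p)$ but not $q$. The pattern of that valuation would lie in $P$, which is impossible. So $P=\Bv(\fN')$, and $R$ has a finite semantics.

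Suppose now that $\fN$ consists of a single Nmatrix $\N$. We claim that $\Bv(\N')=P$ for some $\N'\in\fN'$. Otherwise, for each $\N'\in\fN'$, choose finite sets $\Gamma_{\N'}$ and $\Delta_{\N'}$ such that some member of $P$, but no member of $\Bv(\N')$, is $1$ on the first and $0$ on the second. Put
$$\Phi_{\N'}=\Gamma_{\N'}\cup\{A\to\bot(q_{\N'}) : A\in\Delta_{\N'}\},$$
choosing the variables so that different sets $\Phi_{\N'}$ share none. Each $\Phi_{\N'}$ is satisfied by a member of $P\subseteq\Bv(\N)$. Runs of $\N$ on disjoint sets can be combined, and a fresh variable $q$ can be left undesignated. Hence $\bigcup_{\N'}\Phi_{\N'}\nvdash_{\mathbf L}q$, and some $\rho\in P$ satisfies all the sets $\Phi_{\N'}$. This $\rho$ is $1$ on every $\Gamma_{\N'}$ and $0$ on every $\Delta_{\N'}$. So it is not in $\Bv(\fN')=P$, a contradiction.

The Nmatrix $\N'$ has no more values than $\N$. Therefore $\vdash_{\mathbf L}$ is defined by a single Nmatrix iff one is sound and complete for $R$, and the least number of values is the same in both senses. Now apply Theorem~\ref{thm.exist} to the calculus $R^+$ of Proposition~\ref{prop.complete}.
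\end{proof}

\begin{remark}
(1) Some hypothesis such as analyticity or locality is needed, because for arbitrary calculi the existence of a finite semantics is undecidable. Given Wang tiles $T$, take a unary $f$ and binary connectives $d$ and $c_t$, for $t\in T$. Take the rules $\emptyset\rhd\{c_t(p,q):t\in T\}$ and $d(p,p)\rhd\emptyset$. Add $c_t(p,q),c_{t'}(fp,q)\rhd\emptyset$ for each horizontal mismatch, and $c_t(p,q),c_{t'}(p,fq)\rhd\emptyset$ for each vertical one. If $T$ does not tile the quadrant, there are no bivaluations, and the empty family is sound and complete. If it does, let $c_t(A,B)$ be true when $t$ occupies the cell given by the numbers of leading $f$'s in $A$ and $B$, and let $d(A,B)$ be true when $A\ne B$. This bivaluation obeys the rules. A valuation with this pattern gives two variables the same value, so its Nmatrix has a run designating $d(p,p)$, and is unsound. Thus there is a finite semantics iff $T$ does not tile the quadrant, which is undecidable by Berger's theorem \cite{Be}.

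(2) The bound $K$ is very large, and we make no claim about the efficiency of the algorithms in Theorems~\ref{thm.exist} and~\ref{thm.hilbert}. We have not settled the existence problem for analytic calculi with constants, nor for single-conclusion logics without a disjunction.
\end{remark}

For logics given by local axioms, then, the whole route followed in \cite{CR} from a calculus to its tables can be carried out by an algorithm: finding out whether finite tables exist, producing the smallest ones, and checking that proposed tables are adequate.

\end{document}
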